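\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{On the Communication Cost of Perfectly Secure Multiplication\\ against General Adversaries}
\author{Claude}
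\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfectly secure batch multiplication (PSBM) asks $N$ parties to deliver $S$ values $A_sB_s+E_s$ to the holder of the $B_s$, privately and with zero probability of a wrong output, when any coalition from an adversary structure $\Delta$ may cheat. If an error probability $2^{-\kappa}$ is allowed, then by the work of Cramer, Damg{\aa}rd and Maurer the communication is polynomial in $\kappa$ and in the size of a linear secret sharing scheme for $\Delta$. We ask whether some protocol does the same at zero error. We show that no arithmetic protocol does, where an arithmetic protocol is one that treats the underlying ring as a black box. Rounds, broadcast, nonlinear messages and local computation are unrestricted. For every $k\geq1$ we construct structures in which no $k+2$ coalitions cover all parties and linear secret sharing needs at most $3k$ symbols per party. For these structures error $2^{-\kappa}$ costs $O(\kappa N^2)$ symbols per product, whereas zero error costs $2^{\Omega(N^{1/k^3})}$ symbols per product, for every batch size and even if the protocol may abort. For $k=1$ the optimal zero-error cost is $2^{\Theta(N)}$. The converse rests on a connection to private information retrieval (PIR): the derivative of any perfect arithmetic protocol is a robust, secure PIR scheme with bilinear answers. This connection also determines the optimal cost of one product, up to a square, for every adversary structure.
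\end{abstract}

\section{Introduction}
Secure multiparty computation lets $N$ parties evaluate a function of private inputs although some of them misbehave. The coalitions that may misbehave need not be given by a threshold. They can form an arbitrary \emph{adversary structure} $\Delta$, which is called $\cQ^k$ if no $k$ of its members cover all parties. Hirt and Maurer \cite{HM} showed that perfect security against active corruption is possible in general exactly when $\Delta$ is $\cQ^3$. The cost of the general protocols \cite{HM,Maurer,HT} is polynomial in the number of maximal sets of $\Delta$, which can be exponential in $N$.

Cramer, Damg{\aa}rd and Maurer \cite{CDM} proposed a finer yardstick, the size $\mu$ of a linear secret sharing scheme for $\Delta$. They achieved cost polynomial in $\mu$ against passive corruption with no error, and against active corruption with exponentially small error. For active corruption with no error they needed a special, \emph{strongly multiplicative}, sharing scheme. Work on the remaining case has concentrated on such schemes \cite{CDG,ZLCLW}. The question behind that work is about protocols:
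\begin{quote}
\emph{Can perfect security against active corruption be attained, by any method, with communication polynomial in $\mu$?}
\end{quote}
A statement about one kind of secret sharing does not answer it. A protocol may use many rounds, nonlinear messages, broadcast, complaints and amortization, and it need not share its inputs linearly at all.

This work gives a negative answer for \emph{arithmetic} protocols, which use the underlying ring only through its operations and are secure whichever ring is supplied. Black-box models of this kind are studied in \cite{CFIK,IPS,AAB}, and the protocols of \cite{CDM,Maurer} are written in terms of such operations. We do not settle the question for protocols that are secure only over fields, or that inspect the bit representation of ring elements.

Our argument resembles an idea of Jia and Jafar \cite[Lemma 1]{JJ}. They observed that a scheme for multiplying secret-shared matrices becomes an $X$-secure $T$-private information retrieval (XSTPIR \cite{JSJ}) scheme when one factor is read as the data and the other as the query. Converse bounds for retrieval then apply to multiplication. Their schemes have one round and honest servers, while an interactive protocol has no shares to read in this way. Our first contribution is to obtain a retrieval scheme from the \emph{derivative} of the protocol. First-order changes of the parties' views serve as storage and queries. Zero-error correctness supplies Lagrange multipliers, and these turn the second derivatives of the local computations into bilinear answers that tolerate missing servers. It follows that interaction and nonlinearity save at most a square over a two-round protocol (Theorem \ref{thm:char}). Our second contribution is an exponential bound on the storage and upload of such retrieval schemes, which survives batching and holds under $\cQ^k$ for arbitrarily large constant $k$ (Theorem \ref{thm:pir}). Together they separate zero error from exponentially small error (Theorem \ref{thm:main}).

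We know of no earlier superpolynomial separation of this kind. The lower bounds of \cite{DLN,DS} apply to unrestricted protocols, but they concern thresholds and are linear in $N$ per gate. Among them, \cite{DLN} also argues through PIR. Barkol, Ishai and Weinreb \cite{BIW} turn multiplicative sharing into a communication protocol by fixing shares. Derivatives are used to linearize arithmetic primitives in \cite{AAB}. Our rank argument descends from \cite{Razborov,Gal} and from the lifting of Nullstellensatz degree in \cite{PR,dR}, where \cite{dR} already covers the greater-than function that we use. Those results concern a pair of sets, and their bounds apply to ordinary linear secret sharing, which must stay cheap here. We therefore add a third set, the cheating coalition, and use it to supply a threshold between the two arguments of each comparison.

{\it Notation:} We write $[N]=\{1,\dots,N\}$, $\ind{\cdot}$ for an indicator, ${\bf e}_s$ for a standard basis vector, $\circ$ for the entrywise product and $\langle\cdot,\cdot\rangle$ for the standard bilinear form. For a rational function $f$ that is regular at a given point, $df$ and $d^2f$ are the linear and bilinear forms given by its first and second formal partial derivatives there. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$ only.

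\section{Problem Statement}
An adversary structure $\Delta$ is a family of subsets of $[N]$ that is closed under taking subsets. We assume $\{1\},\{2\}\in\Delta$ and single out three subfamilies,
\begin{align}
\Delta_1&=\{\cA\in\Delta:1\in\cA,\ 2\notin\cA\},\\
\Delta_2&=\{\cB\in\Delta:2\in\cB,\ 1\notin\cB\},\\
\Delta_0&=\{\cC\in\Delta:1,2\notin\cC\}.
\end{align}
A linear secret sharing scheme for $\Delta$ gives each party some linear functions of a secret and of uniform noise symbols. Sets in $\Delta$ learn nothing about the secret, and all other sets can recover it. Its size is the total number of symbols handed out.

\subsection{Problem Statement: PSBM}
Fix a finite field $\F$. An \emph{arithmetic protocol} consists of $N$ programs that can be run over any finite commutative $\F$-algebra $R$ and do not depend on $R$. A program handles ring registers and ordinary bit strings. On ring registers it can load a constant from $\F$, add, multiply, test for zero, and attempt an inversion, which reports whether the element is a unit and returns the inverse if so. On bit strings it can compute anything, and it can branch on the results.

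At the start each party receives a fixed number of independent uniform elements of $R$, and private coins drawn from a fixed finite set. The parties exchange ring elements and bit strings in synchronous rounds, over private channels and a broadcast channel. The number of steps has a finite bound independent of $R$, which may be arbitrarily large. The \emph{view} of a party consists of its input, its randomness and the messages that it receives.

Party $2$ holds ${\bf A},{\bf E}\in R^S$ and party $1$ holds ${\bf B}\in R^S$. When all parties follow the protocol, party $1$ must output
\begin{align}
{\bf O}={\bf A}\circ{\bf B}+{\bf E}.
\end{align}
This task is also known as oblivious linear evaluation. The protocol is \emph{perfect} if the following hold over every $R$.
\begin{description}
\item[(Security)] For $\cA\in\Delta_1$, the distribution of the view of $\cA$ in an honest execution depends on the inputs only through $({\bf B},{\bf O})$.
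\item[(Privacy)] For $\cB\in\Delta_2$, the distribution of the view of $\cB$ in an honest execution does not depend on ${\bf B}$.
\item[(Correctness)] For $\cC\in\Delta_0$, all inputs and every behavior of $\cC$, party $1$ either outputs ${\bf O}$ or aborts, with probability $1$.
\end{description}
The protocol has \emph{error} $\delta$ if the last probability is only required to be at least $1-\delta$. Its \emph{cost} $D$ is the largest total number of ring elements received by the parties in an honest execution. A broadcast element counts once per receiver, and bit strings are free.

\begin{remark}
These requirements are weak on purpose. They follow from the usual definitions of perfect security against active corruption, with or without guaranteed output. A lower bound for PSBM is therefore a lower bound for general secure computation in the arithmetic model, already for a circuit with $S$ multiplications and depth two.
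\end{remark}

\subsection{Problem Statement: Robust XSTPIR}
In robust XSTPIR (R-XSTPIR) the servers are the parties $3,\dots,N$. There are $S$ messages, each one symbol of a finite field $\K$. A scheme consists of finite-dimensional $\K$-spaces $\cU,\cV$ and linear maps
\begin{align}
\sa:\cU\to\K^S,\qquad \sbb:\cV\to\K^S,\qquad \sigma_i:\cU\to\K^{m_i},\qquad \tau_i:\cV\to\K^{m_i'}.
\end{align}
To store the messages ${\bf W}$, one draws $u$ uniformly subject to $\sa(u)={\bf W}$ and gives $\sigma_i(u)$ to server $i$. To retrieve $W_\theta$, the user draws $v$ uniformly subject to $\sbb(v)={\bf e}_\theta$ and sends $\tau_i(v)$ to server $i$.

The storage must be secure against $\Delta_1$ and the queries must be private against $\Delta_2$. We require this in the usual linear form: for all $s\in[S]$, $\cA\in\Delta_1$ and $\cB\in\Delta_2$,
\begin{align}
&\exists u\in\cU:\quad \sa(u)={\bf e}_s,\quad \sigma_i(u)=0\ \text{ for all servers } i\in\cA,\label{eq:sec}\\
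&\exists v\in\cV:\quad \sbb(v)={\bf e}_s,\quad \tau_i(v)=0\ \text{ for all servers } i\in\cB.\label{eq:priv}
\end{align}
Retrieval must succeed when the servers in any $\cC\in\Delta_0$ are missing. That is, there must be bilinear forms $\rho_i^{\cC}$, equal to zero for $i\in\cC$, such that
\begin{align}
\sum_{i=3}^N\rho_i^{\cC}\big(\sigma_i(u),\tau_i(v)\big)=\langle\sa(u),\sbb(v)\rangle\qquad\text{for all } u\in\cU,\ v\in\cV.\label{eq:rob}
\end{align}
The \emph{size} of the scheme is its total storage and upload, $m=\sum_i(m_i+m_i')$.

\section{Results}
\subsection{A Connection between PSBM and R-XSTPIR}
\begin{lemma}\label{lem:conn}
A perfect PSBM protocol for $\Delta$ with batch size $S$ and cost $D$ yields an R-XSTPIR scheme for $\Delta$ with $S$ messages and size at most $4D$, over a finite extension $\K$ of $\F$.
\end{lemma}
\begin{proof}
{\it Step 1: The generic run.} Let $X=({\bf A},{\bf E},{\bf B},{\bf Z})$, where ${\bf Z}$ lists the $n_0$ random ring elements of all parties. Fix a value $\omega$ of the coins and run the protocol honestly over the field of rational functions $\F(X)$. We call this the generic run. Let $g_\omega$ be the product of the numerators and denominators of all its nonzero register values. A point $X_0$ over a finite extension $\K$ is \emph{generic} if $g_\omega(X_0)\neq0$.

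Suppose that $R=\K\oplus I$ with $I$ a nilpotent ideal, and that the value of $X$ in $R$ reduces to a generic point modulo $I$. The zero function evaluates to $0$, and every other register value evaluates to a unit. So the execution over $R$ takes the same branches as the generic run. Applied to initial segments, this also shows that the generic run terminates. At most $D$ ring elements are received in it.

Let $Y$ list the entries of $X$ together with one variable for each ring element transmitted in the generic run. Let $Y=\gamma(X)$ be their honest values, and let $Y_i$ be the sublist that lies in the view of party $i$. For a direction $\xi$ at $X_0$, write $\partial_i\xi$ for the $Y_i$-part of $d\gamma(\xi)$. This is the first-order change in the view of party $i$.

{\it Step 2: Invisible directions.} We claim that $\K$, $\omega$ and a generic $X_0$ can be chosen so that, for all $s\in[S]$, $\cA\in\Delta_1$ and $\cB\in\Delta_2$,
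\begin{align}
&\text{some $\xi$ has ${\bf A}$-part ${\bf e}_s$ and $\partial_i\xi=0$ for all $i\in\cA$},\label{eq:invA}\\
&\text{some $\xi$ has ${\bf B}$-part ${\bf e}_s$ and $\partial_i\xi=0$ for all $i\in\cB$}.\label{eq:invB}
\end{align}
Fix $s$ and $\cA$. Let $R=\K\oplus\K\epsilon_0\oplus\dots\oplus\K\epsilon_{n_0}$, with all products $\epsilon_l\epsilon_{l'}$ equal to zero. Draw ${\bf A},{\bf E},{\bf B}$ uniformly from $\K^S$, and compare honest executions over $R$ on the inputs
\begin{align}
({\bf A},{\bf E},{\bf B})\qquad\text{and}\qquad({\bf A}+\epsilon_0{\bf e}_s,\ {\bf E}-\epsilon_0B_s{\bf e}_s,\ {\bf B}).
\end{align}
They have the same $({\bf B},{\bf O})$, so by Security they give $\cA$ the same distribution of views. In both experiments the reduction $X_0$ of $X$ is uniform over $\K$, and the coefficients ${\bf Z}^{(l)}$ of $\epsilon_l$ in ${\bf Z}$ are independent and uniform. Let $y^{(l)}$ be the vector of coefficients of $\epsilon_l$ in the ring elements of the view of $\cA$. Consider the event
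\begin{align}
y^{(0)}\in\operatorname{span}\big(y^{(1)},\dots,y^{(n_0)}\big).\label{eq:event}
\end{align}
If $X_0$ is generic, then $y^{(l)}$ is the image of the $\epsilon_l$-coefficient of $X$ under the linear map $(\partial_i)_{i\in\cA}$.

In the first experiment, \eqref{eq:event} holds whenever $X_0$ is generic and ${\bf Z}^{(1)},\dots,{\bf Z}^{(n_0)}$ span $\K^{n_0}$. By the Schwartz--Zippel lemma this has probability $1-o(1)$ as $|\K|\to\infty$, with the protocol fixed. So \eqref{eq:event} has probability $1-o(1)$ in the second experiment too. There, \eqref{eq:event} and genericity imply \eqref{eq:invA}: subtract from the $\epsilon_0$-coefficient of $X$ the corresponding combination of the other coefficients, whose ${\bf A}$-parts are zero. Thus a random $(\omega,X_0)$ is generic and satisfies \eqref{eq:invA} with probability $1-o(1)$.

The same argument, with Privacy and the input ${\bf B}+\epsilon_0{\bf e}_s$, gives \eqref{eq:invB}. A union bound over the finitely many $s,\cA,\cB$ proves the claim. Fix such $\K,\omega,X_0$, and put $Y_0=\gamma(X_0)$.

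{\it Step 3: Multipliers.} Along the generic run, every register of party $i$ is a rational function of $Y_i$ that is regular at $Y_0$. Let $\cF_i$ consist of the following functions of $Y$:
\begin{itemize}
\item for each ring element sent by $i$, its variable minus the function of $Y_i$ that computes it;
\item for each zero test of $i$ that answers ``zero'', the function of $Y_i$ that is tested.
\end{itemize}
Let $o_s(Y_1)$ be the outputs of party $1$, and put $h=\sum_s\big(o_s(Y_1)-A_sB_s-E_s\big)$. All these functions vanish on every honest execution that follows the generic run. We claim that for each $\cC\in\Delta_0$ there are $\lambda_f\in\K$ with
\begin{align}
dh=\sum_{i\notin\cC}\sum_{f\in\cF_i}\lambda_f\,df\qquad\text{at }Y_0.\label{eq:mult}
\end{align}
It suffices to show that $dh(y)=0$ for every $y$ annihilated by all the $df$ on the right.

Take $R=\K[\epsilon]/(\epsilon^2)$, and take the inputs from $Y_0+\epsilon y$. With positive probability the honest parties draw the coins in $\omega$ and the random elements in $Y_0+\epsilon y$. Let $\cC$ send the bit strings of the generic run and the ring elements in $Y_0+\epsilon y$, regardless of what it receives.

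By induction on the steps, each honest party follows the generic run and sends the ring elements in $Y_0+\epsilon y$. Indeed, its registers reduce modulo $\epsilon$ to their values at $Y_0$. This preserves the outcome of every inversion and of every test that answered ``nonzero''. The other tests and the outgoing messages are as claimed because $f(Y_0+\epsilon y)=\epsilon\,df(y)=0$ for $f\in\cF_i$. Hence party $1$ does not abort. By Correctness, $0=h(Y_0+\epsilon y)=\epsilon\,dh(y)$, which proves \eqref{eq:mult}.

{\it Step 4: Data and queries.} First we discard redundant randomness. For a server $i$, consider the linear map that takes a change in its random elements to the first-order change in its outgoing messages, with its incoming messages held fixed. Let $W_i$ be a complement of the kernel. Then $\dim W_i$ is at most the number of ring elements that $i$ sends. Projecting this part of $\xi$ onto $W_i$ along the kernel changes no message to first order, by induction on the steps. So \eqref{eq:invA} and \eqref{eq:invB} still hold if we admit only those $\xi$ whose random part at each server $i$ lies in $W_i$. Among these directions let
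\begin{align}
\cU=\{\xi:\partial_1\xi=0\},\qquad\cV=\{\xi:\partial_2\xi=0\}.
\end{align}
Let $\sa(u)$ be the ${\bf A}$-part of $u$, let $\sbb(v)$ be the ${\bf B}$-part of $v$, and let $\sigma_i,\tau_i$ be the restrictions of $\partial_i$. Then \eqref{eq:invA} and \eqref{eq:invB} give \eqref{eq:sec} and \eqref{eq:priv}. Each of $m_i,m_i'$ is at most the number of ring elements that $i$ sends or receives, so the size is at most $4D$.

To prove \eqref{eq:rob}, take $u\in\cU$ and $v\in\cV$. Run the protocol honestly on $X_0+\epsilon_1u+\epsilon_2v$ over $\K[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. This gives $Y=Y_0+\epsilon_1y+\epsilon_2y'+\epsilon_1\epsilon_2y''$ with $y=d\gamma(u)$, $y'=d\gamma(v)$ and some $y''$. Every $f\in\{h\}\cup\bigcup_i\cF_i$ vanishes at this point, and the coefficient of $\epsilon_1\epsilon_2$ gives
\begin{align}
df(y'')+d^2f(y,y')=0.\label{eq:taylor}
\end{align}
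Consequently,
\begin{align}
\langle\sa(u),\sbb(v)\rangle&=-d^2h(y,y')\label{eq:c1}\\
&=dh(y'')\label{eq:c2}\\
&=\sum_{i\notin\cC}\sum_{f\in\cF_i}\lambda_f\,df(y'')\label{eq:c3}\\
&=-\sum_{i\notin\cC}\sum_{f\in\cF_i}\lambda_f\,d^2f(y,y').\label{eq:c4}
\end{align}
In \eqref{eq:c1} we used $\partial_1u=0$, which removes the second derivatives of the $o_s$ and makes the ${\bf B}$-part of $u$ zero. Equations \eqref{eq:c2} and \eqref{eq:c4} are instances of \eqref{eq:taylor}, and \eqref{eq:c3} is \eqref{eq:mult}. For $f\in\cF_i$, the value $d^2f(y,y')$ is a bilinear form in $\partial_iu$ and $\partial_iv$. The terms of parties $1$ and $2$ therefore vanish, and the terms of each server $i$ define $\rho_i^{\cC}$.
\end{proof}

\subsection{A Lower Bound on the Size of R-XSTPIR}
\begin{theorem}\label{thm:pir}
Let $k\geq1$ and let $\nu\geq529$ be a perfect square. There is an explicit $\cQ^{k+2}$ structure $\Delta^{k,\nu}$ on $N$ parties, with $\nu\leq N=O(\nu^{k^3})$, that has the following properties over every finite field.
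\begin{enumerate}
\item It has a linear secret sharing scheme with at most $3k$ symbols per party.
\item Every R-XSTPIR scheme for it with $S$ messages has size $m\geq S\,2^{\nu/7}/k^3$.
\end{enumerate}
\end{theorem}
The structure is defined in Section \ref{sec:structure}. Part 1 is proved in Section \ref{sec:lsss} and Part 2 in Section \ref{sec:rank}.

\subsection{The Cost of PSBM for an Arbitrary Structure}
\begin{theorem}\label{thm:char}
Let $\Delta$ be $\cQ^3$ and $S=1$. Let $D^*$ be the least cost of a perfect protocol and $m^*$ the least size of an R-XSTPIR scheme, where in both cases $\F$ may be replaced by any finite extension. Then
\begin{align}
m^*/4\leq D^*\leq(m^*)^2.
\end{align}
The upper bound is attained with two rounds and no broadcast. Moreover, over $\F$ itself there is a perfect protocol of cost at most $4N^24^N$.
\end{theorem}
The lower bound is Lemma \ref{lem:conn}. The upper bounds are proved in Section \ref{sec:perfect}.

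\subsection{The Cost of Zero Error}
\begin{theorem}\label{thm:main}
For every finite field $\F$ and all $S,\kappa\geq1$, PSBM for the structure $\Delta^{k,\nu}$ satisfies
\begin{align}
\text{perfect protocol}\quad&\implies\quad D\geq\frac{S\,2^{\nu/7}}{4k^3}=S\,2^{\Omega(N^{1/k^3})},\label{eq:main1}\\
\text{error $2^{-\kappa}$ allowed}\quad&\implies\quad D=O(S\kappa N^2)\text{ is achievable}.\label{eq:main2}
\end{align}
\end{theorem}
The bound \eqref{eq:main1} follows from Lemma \ref{lem:conn} and Theorem \ref{thm:pir}, because the latter holds over every finite field. The protocol for \eqref{eq:main2} is in Section \ref{sec:stat}. Setting $k=1$, and running the last protocol of Theorem \ref{thm:char} once per product, gives the following.

\begin{corollary}
For the $\cQ^3$ structures $\Delta^{1,\nu}$, which have linear secret sharing schemes of size at most $3N$, the optimal cost per product of a perfect arithmetic protocol is $2^{\Theta(N)}$, uniformly in the batch size.
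\end{corollary}

\begin{remark}
The expensive requirement is Correctness. Step 2 of Lemma \ref{lem:conn} works equally well if Security and Privacy hold only up to a statistical distance that vanishes as $|\K|\to\infty$. Step 3, on the other hand, uses a single execution of very small probability. Note also that \eqref{eq:main1} counts the communication of executions in which nobody cheats.
\end{remark}

\section{Converse}
\subsection{The Structure $\Delta^{k,\nu}$}\label{sec:structure}
We start from a system of constraints that is unsatisfiable but locally consistent.

\begin{lemma}\label{lem:csp}
Let $\nu\geq529$ be a perfect square and $r=\lceil\nu/12\rceil$. There is an explicit unsatisfiable system of $\nu$ constraints on $n$ bits $t_1,\dots,t_n$, with $r\leq n\leq8\nu$. Constraint $j$ depends on a nonempty set $I_j$ of at most $16$ bits, and each bit lies in two of these sets. For every field $\K$ there is a function $\varphi:\{0,1\}^n\to\K$ with $\sum_t\varphi(t)=1$ such that
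\begin{align}
\sum_{t:\ t_{I_j}=\eta}\varphi(t)\prod_{h\in J}t_h=0\label{eq:design}
\end{align}
whenever $\eta\in\{0,1\}^{I_j}$ violates constraint $j$, $J\subset[n]\setminus I_j$ and $|J|\leq2r-2$.
\end{lemma}
The proof is in Appendix \ref{app:csp}.

Let $M=1024$ and $\cM=\{0,\dots,M-1\}$. For $a,b,c\in\cM$, say that $c$ \emph{separates} $a$ and $b$ if $a<c\leq b$ or $b<c\leq a$. There are three \emph{sides}, each with its own \emph{cells}. The cells of sides $1$ and $2$ are the constraints $j$, and a value of cell $j$ is an element of $\cM^{I_j}$. The cells of side $3$ are the bits $h\in[n]$, with values in $\cM$.

A \emph{probe} is a triple of cells $(j,j',h)$, one from each side, with $h\in I_j\cap I_{j'}$. A triple of values $(\alpha,\beta,c)$ for these cells is a \emph{conflict} if
\begin{enumerate}
\item[(i)] $c$ does not separate $\alpha_h$ and $\beta_h$, or
\item[(ii)] $j=j'$ and the bits $(\ind{\alpha_l<\beta_l})_{l\in I_j}$ violate constraint $j$.
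\end{enumerate}

\begin{lemma}\label{lem:total}
For any assignment of values to all cells of the three sides, some probe receives a conflict.
\end{lemma}
\begin{proof}
Let the values be $\alpha^j,\beta^j,c^h$, and suppose that (i) never occurs. Then $\ind{\alpha^j_h<c^h}=\ind{\beta^{j'}_h\geq c^h}$ for every probe $(j,j',h)$. So this bit, which we call $t_h$, depends on neither $j$ nor $j'$. By separation it equals $\ind{\alpha^j_h<\beta^j_h}$ whenever $h\in I_j$. The string $t$ violates some constraint $j$, and (ii) occurs at any probe $(j,j,h)$.
\end{proof}

Put $T=k^3$. A \emph{strategy} $\pi$ for a side assigns, to every nonempty sequence of at most $T$ cells of that side, a value of the last cell. For a sequence $P$ of $T$ cells, let $\pi[P]$ be the sequence of values that $\pi$ assigns to the prefixes of $P$.

An \emph{inspector} is a tuple $(P_1,P_2,P_3,L_1,L_2,L_3)$ with the following properties.
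\begin{itemize}
\item $P_\ell$ is a sequence of $T$ cells of side $\ell$, and at each position the three cells form a probe.
\item $L_\ell$ is a nonempty set of at most $k$ value sequences for $P_\ell$.
\item Every element of $L_1\times L_2\times L_3$ has a conflict at one or more of its $T$ positions.
\end{itemize}
The parties are $1,2,3$ and all the inspectors. There are at most $4n$ probes, so $N\leq3+(32\nu)^TM^{48kT}$. Also $N\geq\nu$, because repeating a probe $(j,j,h)$ with all-zero values gives an inspector for each $j$.

For a strategy $\pi$ of side $\ell$, define
\begin{align}
\cZ_{\ell,\pi}=\{\ell\}\cup\{\text{inspectors with }\pi[P_\ell]\notin L_\ell\}.
\end{align}
The structure $\Delta^{k,\nu}$ consists of these sets and their subsets. The sets $\cZ_{\ell,\pi}$ lie in $\Delta_1$, $\Delta_2$ and $\Delta_0$ for $\ell=1,2,3$, respectively.

\begin{lemma}
$\Delta^{k,\nu}$ is $\cQ^{k+2}$.
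\end{lemma}
\begin{proof}
Suppose that $k+2$ of the sets $\cZ_{\ell,\pi}$ cover all parties. To cover $1,2,3$ each side must occur, so each side occurs at most $k$ times. List all triples formed by one of these strategies from each side, repeating triples if necessary to get exactly $T$.

Choose $T$ probes in order. Given the probes chosen so far, the next triple in the list specifies a value for every cell that could be asked next. By Lemma \ref{lem:total} we can choose a probe at which this triple gives a conflict. Let $P_1,P_2,P_3$ be the resulting cell sequences, and let $L_\ell$ consist of $\pi[P_\ell]$ for the strategies $\pi$ of side $\ell$ in the cover. This is an inspector, and it lies in none of the $k+2$ sets, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pir}: Part 2}\label{sec:rank}
Fix an R-XSTPIR scheme over $\K$. A vector $x\in\cM^n$ defines the strategy of side $1$ that always gives cell $j$ the value $x_{I_j}$. In the same way $y\in\cM^n$ defines a strategy of side $2$, and $z\in\cM^n$ defines the strategy of side $3$ that gives cell $h$ the value $z_h$. Call the corresponding sets $\cA_x,\cB_y,\cC_z$.

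Let $u^{x,s}$ satisfy \eqref{eq:sec} for $(\cA_x,s)$, and let $v^{y,s'}$ satisfy \eqref{eq:priv} for $(\cB_y,s')$. By \eqref{eq:rob},
\begin{align}
\sum_i\rho_i^{\cC_z}\big(\sigma_i(u^{x,s}),\tau_i(v^{y,s'})\big)=\ind{s=s'}.\label{eq:identity}
\end{align}
The term of server $i$ vanishes unless $i\notin\cA_x\cup\cB_y\cup\cC_z$. In that case $i$ is an inspector, and the value sequences of $x,y,z$ lie in its lists $L_1,L_2,L_3$.

We multiply \eqref{eq:identity} by a test function and compare ranks. For $a,b,c\in\cM$ put
\begin{align}
G_0^c(a,b)=\ind{a\geq c}\ind{b<c},\qquad G_1^c(a,b)=\ind{a<c}\ind{b\geq c}.
\end{align}
Their difference is a function of $b$ minus a function of $a$:
\begin{align}
H^c(a,b)=G_1^c(a,b)-G_0^c(a,b)=\ind{b\geq c}-\ind{a\geq c}.\label{eq:H}
\end{align}
With $\varphi$ from Lemma \ref{lem:csp}, define
\begin{align}
\Lambda_z(x,y)=\sum_{t\in\{0,1\}^n}\varphi(t)\prod_{h=1}^nG_{t_h}^{z_h}(x_h,y_h).
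\end{align}
Let $\Gamma$ be the matrix with rows $(x,s)$, columns $(y,s')$ and entries $\ind{s=s'}\sum_z\Lambda_z(x,y)$.

\begin{lemma}\label{lem:big}
$\rank\Gamma\geq S(M-1)^n$.
\end{lemma}
\begin{proof}
In each coordinate $h$, apply the row operation $f(a)\mapsto f(a)-f(a-1)$ and the column operation $f(b)\mapsto f(b-1)-f(b)$, for $a,b\in[M-1]$. Together they annihilate $H^c$. They therefore send both $G_0^c$ and $G_1^c$ to $\ind{a=c}\ind{b=c}$, whose sum over $c$ is $\ind{a=b}$. Since $\sum_t\varphi(t)=1$, they send $\Gamma$ to the identity matrix of order $S(M-1)^n$.
\end{proof}

Consider an inspector $i$ and an element $e=(e_1,e_2,e_3)$ of its set $L_1\times L_2\times L_3$. Let $\chi_1(x)$, $\chi_2(y)$, $\chi_3(z)$ indicate that $x,y,z$ produce the value sequences $e_1,e_2,e_3$, respectively. Let $\Gamma_{i,e}$ be the matrix with entries
\begin{align}
\sum_z\chi_1(x)\chi_2(y)\chi_3(z)\,\Lambda_z(x,y)\,\rho_i^{\cC_z}\big(\sigma_i(u^{x,s}),\tau_i(v^{y,s'})\big).\label{eq:piece}
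\end{align}
By \eqref{eq:identity} and the observation after it, $\Gamma=\sum_{i,e}\Gamma_{i,e}$.

\begin{lemma}\label{lem:small}
$\rank\Gamma_{i,e}\leq(m_i+m_i')\binom nrM^{n-r}$.
\end{lemma}
\begin{proof}
The triple $e$ has a conflict at some probe $(j,j',h)$. If the conflict is of type (i), then $G_0^{z_h}(x_h,y_h)=G_1^{z_h}(x_h,y_h)=0$ wherever $\chi_1\chi_2\chi_3\neq0$. So $\Gamma_{i,e}=0$.

Otherwise it is of type (ii). Wherever $\chi_1\chi_2\neq0$, the vectors $x_{I_j}$ and $y_{I_j}$ are fixed, and their comparison bits form a string $\eta$ that violates constraint $j$. Now $G_1^c(a,b)\neq0$ forces $a<b$, and $G_0^c(a,b)\neq0$ forces $a>b$. So only strings with $t_{I_j}=\eta$ contribute to $\Lambda_z$, and the coordinates in $I_j$ contribute a factor $\zeta_z$ that depends only on $z$. Writing $G_{t_h}=G_0+t_hH$ in the other coordinates, we get on this set
\begin{align}
\Lambda_z(x,y)=\zeta_z\sum_{J\subset[n]\setminus I_j}\Big(\sum_{t:\,t_{I_j}=\eta}\varphi(t)\prod_{h\in J}t_h\Big)\prod_{h\in J}H^{z_h}(x_h,y_h)\prod_{h\notin J\cup I_j}G_0^{z_h}(x_h,y_h).
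\end{align}
By \eqref{eq:design} only sets with $|J|\geq2r-1$ remain. Expand each $H$ by \eqref{eq:H}. For fixed $z$, every resulting term has the form $f(x)g(y)$, and each coordinate in $J$ is ignored by $f$ or by $g$. Hence one of $f,g$ ignores at least $r$ coordinates.

Let $\mathcal L$ be the span of all functions on $\cM^n$ that ignore at least $r$ coordinates. Then $\dim\mathcal L\leq\binom nrM^{n-r}$. Substitute the expansion into \eqref{eq:piece}. If a term has $f\in\mathcal L$, then its columns, as functions of $(x,s)$, lie in the span of
\begin{align}
\chi_1(x)\,f'(x)\,\big[\sigma_i(u^{x,s})\big]_l,\qquad f'\in\mathcal L,\quad l\in[m_i].
\end{align}
This space has dimension at most $m_i\dim\mathcal L$, and \emph{it does not depend on $z$}. So the sum of all such terms, over all $z$, has rank at most $m_i\dim\mathcal L$. The remaining terms have $g\in\mathcal L$. The same argument on rows shows that their sum has rank at most $m_i'\dim\mathcal L$.
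\end{proof}

Combining the two lemmas, we obtain
\begin{align}
m&\geq\frac{S}{k^3}\cdot\frac{(M-1)^n}{\binom nrM^{n-r}}\label{eq:f1}\\
&\geq\frac{S}{k^3}\Big(\frac{1023}{1024}\Big)^{8\nu}\Big(\frac{1024}{261}\Big)^{\nu/12}\label{eq:f2}\\
&\geq\frac{S}{k^3}\,2^{\nu/7}.\label{eq:f3}
\end{align}
Inequality \eqref{eq:f1} uses subadditivity of rank and the fact that each inspector has at most $k^3$ triples $e$. For \eqref{eq:f2}, note that $n\leq8\nu$ and $r\geq\nu/12$, so $\binom nr\leq(\mathrm{e}n/r)^r\leq(96\mathrm{e})^r\leq261^r$. For \eqref{eq:f3}, we have $\frac1{12}\ln\frac{1024}{261}-8\ln\frac{1024}{1023}>0.106>\frac17\ln2$. This proves Part 2 of Theorem \ref{thm:pir}.

\section{Achievability}
\subsection{Secret Sharing for $\Delta^{k,\nu}$}\label{sec:lsss}
We use the formula-based construction of \cite{BL}. Split the secret uniformly as $w=w_1+w_2+w_3$, and give party $\ell\in\{1,2,3\}$ the two summands other than $w_\ell$.

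A \emph{history} of side $\ell$ is a sequence of at most $T$ pairs, each consisting of a cell of that side and a value for it. Label the empty history with $w_\ell$. For each history shorter than $T$ and each cell, split its label into fresh uniform additive shares, one for each value of the cell. These shares label the corresponding extensions. An inspector receives, for each side $\ell$, the labels of the histories that pair $P_\ell$ with a member of $L_\ell$. This is at most $3k$ symbols.

Given a strategy $\pi$ of side $\ell$, add the same field element to $w$, to $w_\ell$, and to the labels of all nonempty histories that agree with $\pi$. This preserves all the sums and changes no share held in $\cZ_{\ell,\pi}$. So that set learns nothing about $w$.

Now let $\mathcal S\notin\Delta^{k,\nu}$, and fix $\ell$. If $\mathcal S$ contains a party in $\{1,2,3\}\setminus\{\ell\}$, then it knows $w_\ell$. Otherwise, call a history of length $T$ \emph{known} if $\mathcal S$ holds its label. Call a shorter history known if, for some cell, all its extensions by that cell are known. Labels of known histories can be computed by addition. If the empty history were not known, then always choosing an extension that is not known would define a strategy $\pi$ with $\mathcal S\subset\cZ_{\ell,\pi}$, which is impossible. So $\mathcal S$ recovers every $w_\ell$, and hence $w$. This proves Part 1 of Theorem \ref{thm:pir}.

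\subsection{A Perfect Protocol: Proof of Theorem \ref{thm:char}}\label{sec:perfect}
The following is the usual masked-product protocol, in the style of \cite{CDM}. Take an R-XSTPIR scheme with $S=1$ and size $m$, and use its field for the constants. Let $\cP$ be the span of the vectors $(\sigma_i(u)\otimes\tau_i(v))_i$. Regard each $\rho_i^{\cC}$ as a linear form on the tensor product, and put $\psi(p)=\sum_i\rho_i^{\emptyset}(p_i)$. By \eqref{eq:rob},
\begin{align}
\psi(p)=\sum_{i\notin\cC}\rho_i^{\cC}(p_i)\qquad\text{for all }p\in\cP,\ \cC\in\Delta_0.\label{eq:psi}
\end{align}
Extend all spaces and maps to $R$. Party $2$ draws $u$ with $\sa(u)=A$ and $p\in\cP$ with $\psi(p)=E$, uniformly, and sends $(\sigma_i(u),p_i)$ to server $i$. Party $1$ draws $v$ uniformly with $\sbb(v)=B$ and sends $\tau_i(v)$. Server $i$ returns to party $1$ the answer
\begin{align}
p_i'=\sigma_i(u)\otimes\tau_i(v)+p_i.
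\end{align}
Party $1$ aborts if $p'\notin\cP$, and otherwise outputs $\psi(p')$. In an honest execution this is $AB+E$.

Correctness holds because a change in the answers that is supported on $\cC$ and passes the test lies in $\cP$, and so has $\psi=0$ by \eqref{eq:psi}. Privacy follows from \eqref{eq:priv}. For Security, note that given $u$ and $v$, the vector $p'$ is uniform in $\cP$ subject to $\psi(p')=AB+E$. The masks $p_i$ seen by $\cA$ are functions of $p'$, $v$ and the storage of $\cA$. That storage is independent of $A$ by \eqref{eq:sec}. The cost is $m+2\sum_im_im_i'\leq m^2$, since $m\geq2$.

For the last claim we use replicated sharing \cite{ISN,Maurer}. Split the message into summands indexed by $\cA\in\Delta_1$, and give each summand to the servers outside $\cA$. Split the demand in the same way over $\Delta_2$. Given $\cC$, assign the product of summands $\cA$ and $\cB$ to a party outside $\cA\cup\cB\cup\cC$. Such a party exists by $\cQ^3$, and it is a server. This is an R-XSTPIR scheme over $\F$ of size at most $2N2^N$.

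\subsection{A Protocol with Small Error: Proof of \eqref{eq:main2}}\label{sec:stat}
We use the following result of \cite{CDM}. If a $\cQ^2$ structure has a linear secret sharing scheme of size $\mu$ over $\F$, then it has a \emph{multiplicative} one of size at most $2\mu$. This means that the product of two secrets is the sum, over the parties, of a fixed bilinear form in each party's two shares. Here $\mu\leq3kN$.

Run the protocol of Section \ref{sec:perfect} with this sharing for both factors, and with all $N$ parties acting as servers. One run costs $O(N^2)$. Security and Privacy hold as before, but \eqref{eq:psi} is now guaranteed only for $\cC=\emptyset$. The view of $\cC\in\Delta_0$ is still independent of the inputs. For the shares this is immediate. For the masks it holds because $\cP$ contains the product of two sharings of $1$ that vanish on $\cC$. Thus $\cC$ can only force an abort or shift the output by an amount independent of the inputs.

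Such shifts are caught by a standard algebraic check, as in \cite{GIPST}. For each product, party $2$ draws $c_1,\dots,c_\kappa$ uniformly from $\F$ and sends them to party $1$. With $c_0=1$, the protocol is run independently on $(c_lA,c_lE,B)$ for $l=0,\dots,\kappa$. Party $1$ accepts output $0$ only if output $l$ is $c_l$ times output $0$ for every $l$. The extra outputs reveal nothing beyond $AB+E$.

The shifts $\eta_0,\dots,\eta_\kappa\in R$ are independent of the $c_l$. A wrong value is accepted only if $\eta_0\neq0$ and $\eta_l=c_l\eta_0$ for all $l$, and each of these equations has at most one solution $c_l\in\F$. Applying this to the first product in the batch with $\eta_0\neq0$ bounds the error by $|\F|^{-\kappa}\leq2^{-\kappa}$. The total cost is $O(S\kappa N^2)$.

\section{Conclusion}
For arithmetic protocols, the size of a linear secret sharing scheme does not control the cost of perfect security. Zero error can cost exponentially more than error $2^{-\kappa}$, and neither batching nor any constant amount of slack in the $\cQ^3$ condition removes the gap. The quantity that does control the cost, up to a square, is the size of a robust PIR scheme obtained by differentiating the protocol.

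The main question left open is the unrestricted model. Step 3 of Lemma \ref{lem:conn} uses correctness over a ring with nilpotent elements. Over a field, an attack that is invisible to first order might be caught at a higher order, and we do not know whether a protocol can exploit this. It is also open whether the exponent $N^{1/k^3}$ can be raised to $N$ for every $k$, and where $D^*$ lies between $m^*$ and $(m^*)^2$.

\appendix
\section{Proof of Lemma \ref{lem:csp}}\label{app:csp}
We use Tseitin constraints on an expander, whose local consistency is well known \cite{BGIP,Grigoriev}. Working modulo $6$ lets one system serve all characteristics.

The Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $\nu$ vertices with second eigenvalue at most $5\sqrt2$ \cite[Section 8]{HLW}. By the standard spectral bound \cite{HLW}, every set $V'$ of at most $\nu/2$ vertices is left by at least $\frac12(8-5\sqrt2)|V'|\geq\frac25|V'|$ edges. Delete the loops, orient the edges, and choose a root vertex $j_0$.

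Each edge carries two bits, which encode a flow value through a fixed bijection from $\{0,1\}^2$ to $\{0,2,3,4\}\subset\mathbb Z_6$. The graph is connected and has at most $4\nu$ edges, so $2(\nu-1)\leq n\leq8\nu$. Let $I_j$ be the bits on the edges at vertex $j$. Constraint $j$ says that the net outflow at $j$ is zero if $j\neq j_0$, and nonzero if $j=j_0$. The net outflows sum to zero, so the system is unsatisfiable.

Choose $q\in\{2,3\}$ different from the characteristic of $\K$. The subgroup of $\mathbb Z_6$ of order $q$ lies inside $\{0,2,3,4\}$. Let $g$ generate it. For a vertex $v$, let $\Phi_v$ be the set of flows in this subgroup whose net outflow at each $j$ is $g(\ind{j=j_0}-\ind{j=v})$. This set is nonempty by connectivity. It is a coset of the group of circulations, so its size is a power of $q$. Its members violate only constraint $v$.

Let $J$ be a set of fewer than $\nu/5$ bits, and delete the edges that carry them. Some component $V_J$ has more than $\nu/2$ vertices. Otherwise, summing the expansion bound over the components would show that at least $\nu/5$ edges were deleted. Let $p_J$ be the distribution of $t_J$ for a uniform flow in $\Phi_v$, where $v\in V_J$. It has three properties.
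\begin{enumerate}
\item It does not depend on $v$. Sending flow $g$ along a remaining path between two vertices $v,v'\in V_J$ is a bijection from $\Phi_v$ to $\Phi_{v'}$ that preserves $t_J$.
\item If $J\subset J'$ and $|J'|<\nu/5$, then $V_{J'}\subset V_J$. So $p_J$ is a marginal of $p_{J'}$.
\item If $I_j\subset J$, then vertex $j$ is isolated and $j\notin V_J$. So $p_J$ is supported on strings that satisfy constraint $j$.
\end{enumerate}
All these probabilities lie in $\mathbb Z[1/q]$, so they define elements of $\K$. By M\"obius inversion there is a unique $\varphi:\{0,1\}^n\to\K$ with
\begin{align}
\sum_t\varphi(t)\prod_{h\in J}t_h=\begin{cases}p_J(1,\dots,1),&|J|<\nu/5,\\0,&\text{otherwise}.\end{cases}
\end{align}
Taking $J=\emptyset$ gives $\sum_t\varphi(t)=1$. By the second property and inclusion--exclusion, the marginal of $\varphi$ on any set $J$ with $|J|<\nu/5$ equals $p_J$.

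The left side of \eqref{eq:design} is a value of the marginal of $\varphi$ on $I_j\cup J$. This set has at most $2r+14<\nu/6+16<\nu/5$ elements, because $\nu\geq529$. The third property therefore gives \eqref{eq:design}.\qed

\end{document}
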